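\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,parskip}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{Extensions of simple modules for all simple Ree groups of type $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the algebraic group of type $F_4$ in characteristic $2$ and $\tau$ its special isogeny. The fixed points of $\sigma=\tau^r$ form the group ${}^2F_4(2^r)$ or $F_4(2^{r/2})$, according to the parity of $r$. For every $r\geq3$ we compute $\Ext^1$ between any two simple $G(\sigma)$-modules in the defining characteristic. Self-extensions vanish, and each $\Ext^1$ group is isomorphic to one for $G$ after a cyclic shift of the highest weights. For the Ree groups this was known for $r\geq15$. The isomorphism fails for $r=1$ and $r=2$, so our bound is optimal.
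\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, a simply connected simple algebraic group $G$ over $k$, and an endomorphism $\sigma$ whose fixed points form a finite group $G(\sigma)$ of Lie type. Every simple $kG(\sigma)$-module is the restriction of a simple $G$-module. It is natural to ask how far the extensions between these modules also come from $G$.

The comparison goes back to Cline, Parshall, Scott and van der Kallen \cite{CPSvdK}, and Andersen \cite{And87} developed it for Chevalley groups in large characteristic. Bendel, Nakano and Pillen \cite{BNP02,BNP06} studied it through the module $\Ind_{G(\sigma)}^Gk$. For Chevalley and Steinberg groups over large enough fields, they proved that $\Ext^1$ between simple modules agrees with $\Ext^1$ for $G$, once the digits of the highest weights have been shifted cyclically. See \cite{PSS13} for higher degrees.

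The Suzuki groups and the Ree groups of type $G_2$ were treated by Sin \cite{Sin92,Sin93}. In type $F_4$ he studied the $1$-cohomology \cite{Sin94a}, and found the extensions of simple modules for $G$ and for the kernel of the special isogeny $\tau$ \cite{Sin94b}. Stewart \cite{Ste13} then adapted \cite{BNP06} to ${}^2F_4(2^r)$, proving that self-extensions vanish for $r\geq19$ and that the shifted isomorphism holds for $r\geq21$. Radu \cite[Theorems 4.2.3 and 4.2.5]{Rad21} lowered both bounds to $r\geq15$.

The purpose of this paper is to find the exact range. We prove both statements for all $r\geq3$, hence for every Ree group ${}^2F_4(2^r)$ which is simple, and we compute all the dimensions. We allow $r$ to be even, so the groups $F_4(2^n)$ with $n\geq2$ are covered as well.

The paper is organised as follows. Section \ref{S2} sets up notation and states the result of Sin on which we rely. In Section \ref{S3} we bound the weights of $\Hom$ and $\Ext^1$ groups for the kernel of $\tau$. The delicate point is Lemma \ref{critical}, which is what allows us to reach $r=3$.

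In Subsection \ref{S41} we embed $G(\sigma)$ in a product of $r$ copies of $G$, as in restriction of scalars, and apply the Bendel--Nakano--Pillen filtration to this product. The cohomology of each section is a tensor product with one factor for each digit. This replaces the long blocks of digits which force $r$ to be large in \cite{Ste13,Rad21}.

Subsection \ref{S42} contains the main results. For $r\geq3$, self-extensions vanish (Theorem \ref{self}), the shifted isomorphism holds (Theorem \ref{ext}), and $\dim\Ext^1$ is given by a table with five rows (Theorem \ref{table}). Proposition \ref{sharp} shows that the shifted isomorphism fails for ${}^2F_4(2)$ and $F_4(2)$; we do not compute all the extensions for these two groups. In Subsection \ref{S43} we apply the same filtration to self-extensions for Chevalley groups of any type.

\section{Preliminaries}\label{S2}

\subsection{Notation}
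We follow \cite{Jan03}. Let $T$ be a maximal torus of $G$, with roots $\Phi$, weight lattice $X$, dominant weights $X_+$ and dominance order $\leq$. Let $\alpha_0$ be the highest short root and $h$ the Coxeter number. For $\nu\in X_+$ we have the simple module $L(\nu)$, the induced module $\opH^0(\nu)$ of character $\chi(\nu)$, and the Weyl module $V(\nu)=\opH^0(\nu^*)^*$. Recall that
\begin{equation}\label{weyl}
\Ext^1_G(V(\nu),L(\gamma))\neq0\quad\text{implies}\quad\gamma>\nu.
\end{equation}

Let $\tau$ be either the Frobenius map $F$ or, for $G=F_4$ and $p=2$, the special isogeny with $\tau^2=F$. We also write $\tau$ for the induced map on $X$; it preserves $\leq$. Let $G_\tau$ be the scheme-theoretic kernel and $X_\tau$ the set of $\tau$-restricted weights. Twists and untwists are written $N^{(\tau)}$ and $N^{(-\tau)}$.

Put $\sigma=\tau^r$ with $r\geq1$. Each $\lambda\in X_\sigma$ has a unique expansion $\lambda=\sum_{j=0}^{r-1}\tau^j\lambda_j$ with \emph{digits} $\lambda_j\in X_\tau$. By \cite{Stb63}, $L(\lambda)\cong\bigotimes_jL(\lambda_j)^{(\tau^j)}$, and these are the simple modules for both $G(\sigma)$ and $G_\sigma$. We read the indices of digits modulo $r$ and define the \emph{shifts}
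\[\lambda^{[i]}=\sum_{j=0}^{r-1}\tau^j\lambda_{i+j}.\]
The weight $\tilde\lambda$ of \cite[Theorem 4.2.5]{Rad21} is $\lambda^{[-n]}$.

For finite-dimensional $G$-modules $V,N,N'$, the Lyndon--Hochschild--Serre spectral sequence for $G_\tau\lhd G$ gives
\[\Hom_G(N\otimes V^{(\tau)},N')\cong\Hom_G(V,\Hom_{G_\tau}(N,N')^{(-\tau)})\]
and an exact sequence
\begin{multline}\label{LHS}
0\to\Ext^1_G(V,\Hom_{G_\tau}(N,N')^{(-\tau)})\to\Ext^1_G(N\otimes V^{(\tau)},N')\\
\to\Hom_G(V,\Ext^1_{G_\tau}(N,N')^{(-\tau)}).
\end{multline}
The last map is bijective if $\Hom_{G_\tau}(N,N')=0$. For $a,b\in X_\tau$ and $\nu,\nu'\in X_+$, set
\[K^n(a,b;\nu,\nu')=\Ext^n_G\bigl(L(a)\otimes V(\nu')^{(\tau)},\,L(b)\otimes\opH^0(\nu)\bigr).\]

\subsection{The groups of type $F_4$}
Except in Proposition \ref{filt} and Subsection \ref{S43}, $G$ has type $F_4$, $p=2$ and $\tau$ is the special isogeny. Thus $G(\sigma)$ is ${}^2F_4(2^r)$ for odd $r$ and $F_4(2^{r/2})$ for even $r$. In Bourbaki's coordinates,
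\[\omega_1=(1,1,0,0),\quad\omega_2=(2,1,1,0),\quad\omega_3=\tfrac12(3,1,1,1),\quad\omega_4=(1,0,0,0).\]
The short roots are the $\pm\epsilon_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. We have $X=\mathbb Z\Phi$, and all simple modules are self-dual. Moreover $\tau\omega_4=\omega_1$, $\tau\omega_3=\omega_2$ and $\tau^2=2$, so $\tau\nu>\nu$ for every non-zero $\nu\in X_+$. The dominant weights below $2\omega_4$ form the chain
\begin{equation}\label{chain}
0<\omega_4<\omega_1<\omega_3<2\omega_4.
\end{equation}

Let $\tilde\alpha=\omega_1$ be the highest root, and put $\phi(\nu)=\langle\nu,\alpha_0^\vee\rangle$ and $\psi(\nu)=\langle\nu,\tilde\alpha^\vee\rangle$. These functions are integer-valued and order-preserving. Their values on $\omega_1,\dots,\omega_4$ are $2,4,3,2$ and $2,3,2,1$ respectively, so
\begin{equation}\label{phipsi}
\phi(\tau\nu)=2\psi(\nu),\qquad\psi(\tau\nu)=\phi(\nu).
\end{equation}

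Put $\varrho=\omega_3+\omega_4$, so that $X_\tau=\{0,\omega_4,\omega_3,\varrho\}$. The modules
\[E=L(\omega_4),\qquad M=L(\omega_3),\qquad S=L(\varrho)\]
have dimensions $26$, $246$ and $4096$; see \cite{Vel70,Sin94b}. Both $E$ and $S$ are Weyl modules, and $S$ is projective for $G_\tau$. The character of $M$ is $\chi(\omega_3)-\chi(\omega_4)-\chi(0)$, in which $\omega_4$ has multiplicity $4$.

Modules for $G_\tau$ are the same as restricted modules for $\mathfrak g_\tau=\ker d\tau$, and we identify $E$ with the ideal $\mathfrak g_\tau$. It is spanned by the Chevalley elements $e_\beta$ and $h_\beta=[e_\beta,e_{-\beta}]\neq0$ for short roots $\beta$. For short roots $\beta'\neq-\beta$, the bracket $[e_\beta,e_{\beta'}]$ is $e_{\beta+\beta'}$ if $\beta+\beta'$ is a short root, and is zero otherwise.

\begin{theorem}[{Sin \cite[1.7, 4.5, 4.6, 4.9]{Sin94b}}]\label{sin}
For $a,b\in X_\tau$,
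\[\cE(a,b):=\Ext^1_{G_\tau}(L(a),L(b))^{(-\tau)}\cong
\begin{cases}
E&\text{if }\{a,b\}=\{0,\omega_4\},\\
k\oplus E^{(\tau)}&\text{if }\{a,b\}=\{0,\omega_3\},\\
k&\text{if }\{a,b\}=\{\omega_4,\omega_3\},\\
0&\text{otherwise.}
\end{cases}\]
\end{theorem}

Let $a\in X_\tau$. Since $S=V(\varrho)$, there is a non-zero map $S\to L(a)\otimes L(\varrho-a)$. By self-duality we obtain an exact sequence of $G$-modules
\begin{equation}\label{cover}
0\to\Omega_a\to S\otimes L(\varrho-a)\to L(a)\to0.
\end{equation}
Its middle term is $G_\tau$-projective, with weights between $-(2\varrho-a)$ and $2\varrho-a$. In particular $\Ext^1_{G_\tau}(L(a),N)$ is a $G$-module quotient of $\Hom_{G_\tau}(\Omega_a,N)$.

\section{Cohomology for the Frobenius kernels}\label{S3}

\subsection{Homomorphisms}
The first lemma is a variant of \cite[Proposition 3.1]{BNP06} and \cite[Lemma 4.1.2]{Rad21}.

\begin{lemma}\label{hom}
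Let $\lambda,\mu\in X_\sigma$, and let $N$ be a finite-dimensional $G$-module whose weights are all $\leq\nu$. Then every weight $\zeta$ of $\Hom_{G_\sigma}(L(\lambda),L(\mu)\otimes N)$ satisfies $\zeta\leq\nu$. In particular, $G$ acts trivially on $\Hom_{G_\tau}(L(a),E\otimes L(b))$ for $a,b\in X_\tau$.
\end{lemma}

\begin{proof}
A non-zero $G_\sigma$-homomorphism out of $L(\lambda)$ is injective, so $\zeta+\lambda\leq\mu+\nu$. By self-duality we may interchange $\lambda$ and $\mu$, so $\zeta+\mu\leq\lambda+\nu$. Adding gives $\zeta\leq\nu$, since $X=\mathbb Z\Phi$. For the last claim, $0$ is the only dominant weight in $\tau X$ below $\omega_4$.
\end{proof}

For $a,b\in X_\tau$ put $m(a,b)=\dim\Hom_G(L(a),E\otimes L(b))$, which is symmetric in $a$ and $b$, and put $d(a)=m(a,a)$. These modules are also studied in \cite{Sin94a,Sin94b}; we include a proof of the values we need.

\begin{lemma}\label{mab}
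We have $d(0)=0$, $d(\omega_4)=d(\omega_3)=1$ and $d(\varrho)=2$. For $a\neq b$, $m(a,b)$ is $1$ if $a-b=\pm\omega_4$, and $0$ otherwise.
\end{lemma}

\begin{proof}
We have $m(a,b)\leq\dim\Hom_G(V(a),E\otimes\opH^0(b))$, with equality if $a,b\neq\omega_3$. As $E\otimes\opH^0(b)$ has a good filtration, the right side is the coefficient of $\chi(a)$ in $\chi(\omega_4)\chi(b)$. We evaluate it by Brauer's formula. If $a=b$, it is the number of short simple roots not orthogonal to $a$. If $a\neq b$, it is $1$ when $a-b$ is a short root and $0$ otherwise.

The action map $\mathfrak g_\tau\otimes M\to M$ gives $d(\omega_3)\geq1$, and \eqref{cover} gives $m(\omega_3,\varrho)\geq1$. It remains to show that $m(\omega_3,\omega_4)=0$.

Suppose that $M\subseteq E\otimes E$. Write $v=e_{\epsilon_1}$ and $x\wedge y=x\otimes y+y\otimes x$. Up to scalars, the only maximal vector of weight $\omega_3$ in $E\otimes E$ is $v\wedge e_\beta$ with $\beta=\frac12(1,1,1,1)$. By Weyl group symmetry, $M$ contains $v\wedge e_\beta$ for all eight roots $\beta=\frac12(1,\pm1,\pm1,\pm1)$. So it contains
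\[x_\beta=e_{-\beta}(v\wedge e_\beta)=e_{\epsilon_1-\beta}\wedge e_\beta+v\wedge h_\beta,
\qquad x_\beta+x_{\epsilon_1-\beta}=v\wedge h_{\epsilon_1}.\]
Choose one $\beta$ from each of the four pairs $\{\beta,\epsilon_1-\beta\}$. The resulting $x_\beta$, together with $v\wedge h_{\epsilon_1}$, are five independent vectors of weight $\omega_4$. But this weight has multiplicity $4$ in $M$.
\end{proof}

\subsection{Extensions}
We first average two estimates, as in \cite[Lemma 5.2]{BNP06} and \cite[Lemma 4.1.3]{Rad21}, but for a single digit.

\begin{lemma}\label{bound}
Let $a,b\in X_\tau$ and $\nu\in X_+$, and let $\zeta$ be a weight of $\Ext^1_{G_\tau}(L(a),L(b)\otimes\opH^0(\nu))$. Then
\begin{equation}\label{upper}
\zeta\leq2\varrho-a-b+\nu.
\end{equation}
Furthermore, $\phi(\zeta)\leq\phi(\nu)+5$ and $\psi(\zeta)\leq\psi(\nu)+3$.
\end{lemma}

\begin{proof}
By \eqref{cover}, $\zeta$ is a weight of
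\[\Hom_{G_\tau}(\Omega_a,L(b)\otimes\opH^0(\nu))\cong\Hom_{G_\tau}(L(b),\Omega_a^*\otimes\opH^0(\nu)).\]
So $\zeta+b$ is a weight of $\Omega_a^*\otimes\opH^0(\nu)$, which gives \eqref{upper}.

Also $\zeta$ is a weight of $\opH^1(G_\tau,L(\xi))$ for a composition factor $L(\xi)$ of $L(a)\otimes L(b)\otimes\opH^0(\nu)$. Write $\xi=\xi_0+\tau\xi'$ with $\xi_0\in X_\tau$. By Theorem \ref{sin}, either $\xi_0=\omega_4$ and $\zeta\leq\omega_1+\tau\xi'$, or $\xi_0=\omega_3$ and $\zeta\leq2\omega_4+\tau\xi'$. In both cases, for $\theta\in\{\phi,\psi\}$,
\[\theta(\zeta)\leq\theta(\xi)+1\leq\theta(a+b+\nu)+1.\]
Adding \eqref{upper} gives $2\theta(\zeta)\leq2\theta(\varrho+\nu)+1$, and so $\theta(\zeta)\leq\theta(\varrho)+\theta(\nu)$. Finally, $\phi(\varrho)=5$ and $\psi(\varrho)=3$.
\end{proof}

For $\nu=\omega_4$ this gives $\psi(\zeta)\leq4$. We need to exclude equality.

\begin{lemma}\label{critical}
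For $a,b\in X_\tau$, every weight $\zeta$ of $\opH^1(G_\tau,L(a)\otimes L(b)\otimes E)$ satisfies $\psi(\zeta)\leq3$.
\end{lemma}

\begin{proof}
The group vanishes if $a$ or $b$ is $\varrho$. If $a$ or $b$ is $0$, apply Theorem \ref{sin}. If $a=b=\omega_3$, apply \eqref{upper}. Two cases remain. In each we show that a class of weight $\zeta$ with $\psi(\zeta)\geq4$ is zero.

\emph{Case 1: $\Ext^1_{G_\tau}(M,E\otimes E)$.} Represent the class by a $G_\tau$-homomorphism $u:\Omega_{\omega_3}\to E\otimes E$ of weight $\zeta$. On the weights of $\Omega_{\omega_3}$ we have $\psi\geq-\psi(2\varrho-\omega_3)=-4$. Hence $\psi\geq0$ on all weights of the $G_\tau T$-module $\operatorname{im}u$.

By \eqref{chain}, each $G_\tau T$-composition factor of $E\otimes E$ is $E$, $M$, or a one-dimensional module on which $G_\tau$ acts trivially. The first two have weights with $\psi<0$, so they do not occur in $\operatorname{im}u$. Since $\opH^1(G_\tau,k)=0$, it follows that $\operatorname{im}u\subseteq(E\otimes E)^{G_\tau}=k$. So the class comes from the $\zeta$-weight space of $\Ext^1_{G_\tau}(M,k)$, which is zero by Theorem \ref{sin}.

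\emph{Case 2: $\opH^1(G_\tau,E^{\otimes3})$.} Represent the class by a restricted cocycle $c:\mathfrak g_\tau\to E^{\otimes3}$ of weight $\zeta$. Thus
\[c([x,y])=x\,c(y)+y\,c(x),\qquad c(x^{[2]})=x\,c(x).\]
Grade $\mathfrak g_\tau=E=E(-1)\oplus E(0)\oplus E(1)$ by $\psi$. Then $E(\pm1)$ has basis $e_{\pm\beta}$, where $\beta$ runs over
\[\Psi=\{\epsilon_1,\ \epsilon_2,\ \tfrac12(1,1,\pm1,\pm1)\}.\]
The top degree of $E^{\otimes3}$ is $3$. So $c$ vanishes on $E(0)\oplus E(1)$ and maps $E(-1)$ into $E(1)^{\otimes3}$.

Fix $\beta\in\Psi$. As $e_{-\beta}^{[2]}=0$, the vector $c(e_{-\beta})$ is killed by $e_{-\beta}$. The only root in $\Psi$ orthogonal to $\beta$ is $\omega_1-\beta$. Hence $e_{-\beta}$ kills $e_{\omega_1-\beta}$ and maps the other five basis vectors of $E(1)$ to independent vectors of $E(0)$. On $E(1)^{\otimes3}$, the actions of $e_{-\beta}$ on the three tensor factors land in three different summands of $E^{\otimes3}$. So its kernel there is spanned by $e_{\omega_1-\beta}^{\otimes3}$. Comparing weights, $c(e_{-\beta})\neq0$ forces $\zeta=3\omega_1-2\beta$.

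Suppose this happens, and choose $\beta'\in\Psi\setminus\{\beta,\omega_1-\beta\}$. Then $c(e_{-\beta'})=0$, because $\zeta\neq3\omega_1-2\beta'$. But $e_{-\beta}=[e_{\beta'-\beta},e_{-\beta'}]$ with $e_{\beta'-\beta}\in E(0)$, so the cocycle identity gives $c(e_{-\beta})=0$. Hence $c=0$.
\end{proof}

\begin{prop}\label{local}
Let $a,b\in X_\tau$ and $\nu,\nu'\in X_+$.
\begin{itemize}
\item[(a)] Suppose $K^0(a,b;\nu,\nu')\neq0$. Then $\tau\nu'\leq\nu$. If $\nu=0$ then $a=b$, and if $\nu\leq\omega_1$ then $\{a,b\}\neq\{0,\omega_3\}$.
\item[(b)] Suppose $K^1(a,b;\nu,\nu')\neq0$ and $2\nu\leq\nu'$. Then $\nu=0$ and $L(\nu')$ is a summand of $\cE(a,b)$. In particular $a\neq b$ and $\nu'\leq\omega_1$, and $\nu'\leq\omega_4$ unless $\{a,b\}=\{0,\omega_3\}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Here $\tau\nu'$ is a weight of $\Hom_{G_\tau}(L(a),L(b)\otimes\opH^0(\nu))$. Lemma \ref{hom} gives the first claim, and the second is Schur's lemma. If $\{a,b\}=\{0,\omega_3\}$, this space is $\Hom_{G_\tau}(M,\opH^0(\nu))$. It vanishes for $\nu\leq\omega_1$, since the composition factors of $\opH^0(\nu)$ are then among $k$, $E$ and $E^{(\tau)}$.

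(b) Apply \eqref{LHS} with $V=V(\nu')$. If the first term were non-zero, \eqref{weyl} and Lemma \ref{hom} would give $\tau\nu'<\nu$. This contradicts $\nu\leq2\tau\nu\leq\tau\nu'$. Therefore
\begin{equation}\label{nonzero}
\Hom_G\bigl(V(\nu'),\Ext^1_{G_\tau}(L(a),L(b)\otimes\opH^0(\nu))^{(-\tau)}\bigr)\neq0,
\end{equation}
and Lemma \ref{bound} applies to $\zeta=\tau\nu'\geq2\tau\nu$. By \eqref{phipsi},
\[4\psi(\nu)\leq\phi(\nu)+5,\qquad2\phi(\nu)\leq\psi(\nu)+3.\]
Thus $7\psi(\nu)\leq13$, so $\nu$ is $0$ or $\omega_4$. If $\nu=\omega_4$ then $\psi(\zeta)\geq\psi(2\omega_1)=4$, contrary to Lemma \ref{critical}. So $\nu=0$, and the rest follows from \eqref{nonzero} and Theorem \ref{sin}.
\end{proof}

\begin{remark}
Let $\lambda,\mu\in X_\sigma$. Write $\lambda=\lambda_0+\tau\lambda'$, $\mu=\mu_0+\tau\mu'$ and $\sigma'=\tau^{r-1}$. The spectral sequence for $G_\tau\lhd G_\sigma$ identifies $\Ext^1_{G_\sigma}(L(\lambda),L(\mu))^{(-\tau)}$ with $\Ext^1_{G_{\sigma'}}(L(\lambda'),L(\mu'))$ if $\lambda_0=\mu_0$, and with $\Hom_{G_{\sigma'}}(L(\lambda'),L(\mu')\otimes\cE(\lambda_0,\mu_0))$ otherwise. By induction and Lemma \ref{hom}, every dominant weight $\gamma$ of $\Ext^1_{G_\sigma}(L(\lambda),L(\mu))^{(-\sigma)}$ satisfies $\gamma\leq\omega_1$. So the bound $\langle\gamma,\alpha_0^\vee\rangle\leq h+4$ of \cite[Remark 4.1.4]{Rad21} improves to $\langle\gamma,\alpha_0^\vee\rangle\leq2$.
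\end{remark}

\section{Cohomology for the finite groups}\label{S4}

\subsection{Filtering the induced module}\label{S41}
Let $\bG$ and $Y$ both be products of copies of $G$ indexed by $\mathbb Z/r$. Let the group $\bG$ act on the variety $Y$ by
\[(g\cdot y)_j=g_j\,y_j\,\tau(g_{j-1})^{-1}.\]
Put $A=k[Y]=k[G]^{\otimes r}$, and let $A_i$ be the $\bG$-submodule of functions independent of $y_i$. Fix $\lambda,\mu\in X_\sigma$. For a $\bG$-module $N$, define
\[\cH^n(N)=\Ext^n_{\bG}\bigl(\boxtimes_jL(\lambda_j),\ (\boxtimes_jL(\mu_j))\otimes N\bigr).\]
The next result holds for any $G$ and either choice of $\tau$. It is the construction of \cite[Proposition 3.1.2]{BNP+12}, carried out for $\bG$.

\begin{prop}\label{filt}
\begin{itemize}
\item[(a)] There are isomorphisms
\[\cH^n(A)\cong\Ext^n_{G(\sigma)}(L(\lambda),L(\mu)),\qquad\cH^n(A_i)\cong\Ext^n_G(L(\lambda^{[i]}),L(\mu^{[i]})).\]
The inclusion $A_i\subseteq A$ induces restriction along $\tau^i:G(\sigma)\to G$.
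\item[(b)] The module $A$ has an exhaustive ascending filtration with one section $N(\bnu)$ for each $\bnu=(\nu_j)\in X_+^{\mathbb Z/r}$, and
\[\cH^\bullet(N(\bnu))\cong\bigotimes_{j\in\mathbb Z/r}K^\bullet(\lambda_j,\mu_j;\nu_j,\nu_{j+1}).\]
The quotient $A/A_i$ has such a filtration by the $N(\bnu)$ with $\nu_i\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The orbit map of $1\in Y$ is the Lang map of the endomorphism $(g_j)\mapsto(\tau(g_{j-1}))$ of $\bG$. This endomorphism has nilpotent differential, and its fixed points are the tuples $(\tau^j(g))_j$ with $g\in G(\sigma)$. By the Lang--Steinberg theorem, $Y\cong\bG/G(\sigma)$. Hence $A=\Ind_{G(\sigma)}^{\bG}k$, and $\boxtimes_jL(\lambda_j)$ restricts to $L(\lambda)$.

Forgetting $y_i$ is a smooth equivariant surjection from $Y$ to an affine variety with coordinate ring $A_i$. The stabiliser of the image of $1$ is given by $g_j=\tau(g_{j-1})$ for $j\neq i$, and $g\mapsto g_i$ identifies it with $G$. So $A_i=\Ind_G^{\bG}k$, and $\boxtimes_jL(\lambda_j)$ restricts to $L(\lambda^{[i]})$ on this copy of $G$. Both homogeneous spaces are affine, so both induction functors are exact. Now use the tensor identity and generalised Frobenius reciprocity \cite[I.4.6, I.5.13]{Jan03}.

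(b) As a $G\times G$-module, $k[G]$ has a filtration, starting with the constants, in which each $\opH^0(\nu)\boxtimes\opH^0(\nu^*)$ occurs once; see \cite{Kop84} or \cite[II.4.20]{Jan03}. The group $\bG$ acts on the $j$th factor of $A$ through $(g_j,\tau(g_{j-1}))$. Tensoring the $r$ filtrations therefore gives the sections
\[N(\bnu)=\boxtimes_j\bigl(\opH^0(\nu_j)\otimes\opH^0(\nu_{j+1}^*)^{(\tau)}\bigr),\]
and the K\"unneth formula computes $\cH^\bullet(N(\bnu))$. For $A/A_i$, replace the $i$th factor by $k[G]/k$.
\end{proof}

Since $\cH^n$ commutes with direct limits, it vanishes on a filtered module whenever it vanishes on every section. Write $K^n_j=K^n(\lambda_j,\mu_j;\nu_j,\nu_{j+1})$. Call $i$ a \emph{pivot} of $\bnu$ if $K^1_i\neq0$ and $K^0_j\neq0$ for all $j\neq i$. Then $\cH^1(N(\bnu))\neq0$ if and only if $\bnu$ has a pivot.

We return to type $F_4$, and put $D=\{j\in\mathbb Z/r:\lambda_j\neq\mu_j\}$.

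\begin{lemma}\label{pivot}
\begin{itemize}
\item[(a)] For any $r\geq1$, we have $\cH^0(N(\bnu))=0$ unless $\bnu=0$.
\item[(b)] Let $r\geq3$ and let $i$ be a pivot of $\bnu$. Then $\nu_i=0$ and $i\in D$. Moreover, $i$ is determined by $\lambda$ and $\mu$, independently of $\bnu$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If every $K^0_j$ is non-zero, Proposition \ref{local}(a) gives $\tau\nu_{j+1}\leq\nu_j$ for all $j$. Hence $\tau^r\nu_j\leq\nu_j$, which forces $\nu_j=0$.

(b) Now $\tau\nu_{j+1}\leq\nu_j$ for all $j\neq i$. Going round the cycle,
\begin{equation}\label{cycle}
\nu_{i+1}\geq\tau\nu_{i+2}\geq\tau^2\nu_{i+3}\geq\dots\geq\tau^{r-1}\nu_i.
\end{equation}
As $r\geq3$, we get $\nu_{i+1}\geq\tau^2\nu_i=2\nu_i$. Proposition \ref{local}(b) now gives $\nu_i=0$, $i\in D$ and $\nu_{i+1}\leq\omega_1$. By \eqref{cycle}, $\nu_j\leq\omega_1$ for every $j$.

Suppose that $\{\lambda_j,\mu_j\}=\{0,\omega_3\}$ for some $j$. Then $K^0_j=0$ by Proposition \ref{local}(a), so $i=j$.

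If there is no such $j$, then $\nu_{i+1}\leq\omega_4$. By \eqref{cycle}, $\nu_j=0$ for all $j\neq i+1$. Proposition \ref{local}(a) then shows that $D$ is $\{i\}$ or $\{i,i+1\}$. Since $r\geq3$, the pivot is the unique $i\in D$ with $i-1\notin D$.
\end{proof}

\subsection{Finite group extensions}\label{S42}

\begin{theorem}\label{self}
Let $r\geq3$. Then $\Ext^1_{G(\sigma)}(L(\lambda),L(\lambda))=0$ for all $\lambda\in X_\sigma$.
\end{theorem}

\begin{proof}
For $\mu=\lambda$ the set $D$ is empty. By Lemma \ref{pivot}(b), no $\bnu$ has a pivot, so $\cH^1(A)=0$.
\end{proof}

\begin{theorem}\label{ext}
Let $r\geq3$ and $\lambda,\mu\in X_\sigma$. The restriction map
\[\Ext^1_G(L(\lambda^{[i]}),L(\mu^{[i]}))\longrightarrow\Ext^1_{G(\sigma)}(L(\lambda),L(\mu))\]
is injective for every $i$ and bijective for some $i$. If $\lambda\neq\mu$, the latter $i$ can be chosen in $D$.
\end{theorem}

\begin{proof}
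Consider the exact sequence
\[\cH^0(A/A_i)\to\cH^1(A_i)\to\cH^1(A)\to\cH^1(A/A_i).\]
The first term vanishes by Lemma \ref{pivot}(a). This gives injectivity, which is already known \cite[2.1(c)]{Sin94a}.

If no $\bnu$ has a pivot, then $\cH^1(A)=0$ and every $i$ will do. Otherwise, by Lemma \ref{pivot}(b), all $\bnu$ which have a pivot have the same pivot $i\in D$, and they all satisfy $\nu_i=0$. None of them indexes a section of $A/A_i$. So the last term vanishes for this $i$.
\end{proof}

We can now write down all the dimensions. Recall that $d(a)=0,1,1,2$ for $a=0,\omega_4,\omega_3,\omega_3+\omega_4$ respectively.

\begin{theorem}\label{table}
Let $r\geq3$ and $\lambda,\mu\in X_\sigma$. If a row of the table below applies for some $i\in\mathbb Z/r$, then its last entry is $\dim\Ext^1_{G(\sigma)}(L(\lambda),L(\mu))$. Otherwise this group is zero.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
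D&\{\lambda_i,\mu_i\}&\text{further condition}&\text{dimension}\\\hline
\{i\}&\{0,\omega_4\}&\text{none}&d(\lambda_{i+1})\\
\{i\}&\{0,\omega_3\}&\text{none}&1+d(\lambda_{i+2})\\
\{i\}&\{\omega_4,\omega_3\}&\text{none}&1\\
\{i,i+1\}&\{0,\omega_4\}&\lambda_{i+1}-\mu_{i+1}=\pm\omega_4&1\\
\{i,i+2\}&\{0,\omega_3\}&\lambda_{i+2}-\mu_{i+2}=\pm\omega_4&1
\end{array}\]
In particular the dimension is at most $3$, and this value is attained for every $r\geq3$.
\end{theorem}

\begin{proof}
By Theorem \ref{self} we may assume $D\neq\varnothing$. By Theorem \ref{ext} the dimension is $\max_{i\in D}n_i$, where $n_i=\dim\Ext^1_G(L(\lambda^{[i]}),L(\mu^{[i]}))$. These groups for $G$ go back to \cite{Sin94b}, and we recover them as follows.

Let $i\in D$, and write $\lambda^{[i]}=\lambda_i+\tau\lambda'$ and $\mu^{[i]}=\mu_i+\tau\mu'$. By \eqref{LHS},
\[n_i=\dim\Hom_G\bigl(L(\lambda'),\cE(\lambda_i,\mu_i)\otimes L(\mu')\bigr).\]
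Put $\delta_j=0$ for $j\in D$ and $\delta_j=1$ otherwise. Take $G_\tau$-invariants one digit at a time, using the last claim of Lemma \ref{hom}. A summand $k$, $E$ or $E^{(\tau)}$ of $\cE(\lambda_i,\mu_i)$ then contributes, respectively,
\[\prod_{j\neq i}\delta_j,\qquad m(\lambda_{i+1},\mu_{i+1})\prod_{j\neq i,i+1}\delta_j,\qquad m(\lambda_{i+2},\mu_{i+2})\prod_{j\neq i,i+2}\delta_j.\]
By Theorem \ref{sin} and Lemma \ref{mab}, $n_i$ is the last entry of the row which applies to $i$, and is zero if no row applies. If $|D|=1$ there is only one $i$ to consider. If $|D|=2$, every row that applies gives the value $1$. The result follows.
\end{proof}

Taking $\lambda=0$ gives the $1$-cohomology; compare \cite{Sin94a}.

\begin{cor}
Let $r\geq3$ and $\mu\in X_\sigma$. Then $\opH^1(G(\sigma),L(\mu))\cong k$ if $\mu$ is a shift of $\omega_3$, $\omega_1+\omega_4$ or $\omega_3+2\omega_4$, and $\opH^1(G(\sigma),L(\mu))=0$ otherwise.
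\end{cor}

Finally, the hypothesis $r\geq3$ cannot be weakened.

\begin{prop}\label{sharp}
For $r=1$ and for $r=2$ there are $\lambda,\mu\in X_\sigma$ such that
\[\dim\Ext^1_{G(\sigma)}(L(\lambda),L(\mu))>\dim\Ext^1_G(L(\lambda^{[i]}),L(\mu^{[i]}))\quad\text{for every }i.\]
For $r=1$, Theorem \ref{self} fails as well.
\end{prop}

\begin{proof}
The group ${}^2F_4(2)$ contains the Tits group with index $2$. So its trivial module has a self-extension, whereas $\Ext^1_G(k,k)=0$.

For $r=2$, take $\lambda=0$ and $\mu=\omega_4+\tau\omega_4$. Both weights are fixed by shifting, and \eqref{LHS} gives
\[\cH^1(A_i)\cong\opH^1(G,L(\mu))\cong\Hom_G(k,E\otimes E)\cong k\qquad(i=0,1).\]
Since $E=\opH^0(\omega_4)$, we have $\cH^\bullet(k)=\opH^\bullet(G,E)^{\otimes2}=0$. The exact sequence
\[0\to k\to A_0\oplus A_1\to A_0+A_1\to0\]
therefore gives $\dim\cH^1(A_0+A_1)=2$. The quotient $A/(A_0+A_1)=(k[G]/k)^{\otimes2}$ is filtered by the $N(\bnu)$ with $\nu_0,\nu_1\neq0$, so $\cH^0$ vanishes on it by Lemma \ref{pivot}(a). Hence $\cH^1(A_0+A_1)$ embeds in $\cH^1(A)$, and $\dim\opH^1(F_4(2),L(\mu))\geq2$.
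\end{proof}

\subsection{Self-extensions in other types}\label{S43}
Now let $G$ be of any type and take $\tau=F$, so that $G(\sigma)=G(\mathbb F_q)$ with $q=p^r$. The vanishing of self-extensions in \cite[Theorem 5.4]{BNP06} requires $q$ to be at least of order $h^2$. For fixed $p$, Proposition \ref{filt} gives a bound which is linear in $h$. We use Andersen's theorem \cite[II.12.9]{Jan03} that simple $G_1$-modules have no self-extensions unless $p=2$ and $G$ has type $C_n$, $n\geq1$.

\begin{prop}
Suppose $q>(p-1)(h-1)+2$. If $p=2$, suppose also that $G$ is not of type $C_n$ for any $n\geq1$. Then no simple $kG(\mathbb F_q)$-module has a self-extension.
\end{prop}

\begin{proof}
Take $\mu=\lambda$ and $\phi=\langle\,\cdot\,,\alpha_0^\vee\rangle$. Suppose some $\bnu$ has a pivot $i$, and put $a=\lambda_i$ and $\zeta=p\nu_{i+1}$. By the first inequality in the proof of Lemma \ref{hom}, the weights of $\Hom_{G_1}(L(\lambda_j),L(\lambda_j)\otimes\opH^0(\nu_j))$ are $\leq\nu_j$. As in \eqref{cycle}, it follows that $\zeta\geq q\nu_i$. So $\zeta<\nu_i$ is impossible, and \eqref{weyl} and \eqref{LHS} show that $\zeta$ is a weight of $\Ext^1_{G_1}(L(a),L(a)\otimes\opH^0(\nu_i))$. By Andersen's theorem, $\nu_i\neq0$.

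Let $\rho$ be the half sum of the positive roots. The $G_1$-projective module $L((p-1)\rho)\otimes L((p-1)\rho-a)^*$ maps onto $L(a)$. Arguing as for \eqref{upper}, we get $\zeta+a^*\leq2(p-1)\rho-a+\nu_i$, and so
\[\phi(\zeta)\leq2(p-1)(h-1)-2\phi(a)+\phi(\nu_i).\]

Next let $\xi\in X_+$. By \cite[II.12.2]{Jan03}, $\opH^1(G_1,\opH^0(\xi))^{(-1)}$ is induced from $\opH^1(B_1,\xi)^{(-1)}$, where $B$ is the negative Borel subgroup. The weights of $\opH^1(B_1,\xi)$ have the form $\xi+\alpha$ with $\alpha$ a positive root. Using $L(\xi)\subseteq\opH^0(\xi)$ and $\phi(\alpha)\leq3$, we see that $\phi\leq\phi(\xi)+3$ on the weights of $\opH^1(G_1,L(\xi))$. Applied to the composition factors of $L(a)^*\otimes L(a)\otimes\opH^0(\nu_i)$, this gives
\[\phi(\zeta)\leq2\phi(a)+\phi(\nu_i)+3.\]
Averaging the two bounds and using integrality, we obtain $\phi(\zeta)\leq(p-1)(h-1)+1+\phi(\nu_i)$. Hence
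\[q-1\leq(q-1)\phi(\nu_i)\leq(p-1)(h-1)+1,\]
contrary to hypothesis. So there are no pivots, and $\cH^1(A)=0$.
\end{proof}

\end{document}
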